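\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\av}[1]{\langle{#1}\rangle}
\newcommand{\Fmin}{F_{\min}}

\begin{document}

\title{Least quantum Fisher information of Bose condensates\\ with reduced fluctuations of a conserved quantity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much metrological gain is guaranteed in a system of $N$ bosons by small fluctuations $\sigma$ of a single conserved quantity.
For spin-1 atoms of fixed magnetization we minimize the quantum Fisher information exactly over all states.
For fluctuating magnetization and any spin we derive an explicit, asymptotically optimal bound valid at finite $N$.
For an arbitrary few-body quantity, including the energy, we prove that the minimum is asymptotically $\kappa N^2/\sigma^2$ when $1\ll\sigma\ll N$, and we give $\kappa$ in terms of the mean-field function.
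Bounded fluctuations force Heisenberg scaling except at the critical values of this function, where product states are counterexamples.
The standard quantum limit is guaranteed to be beaten below the sharp threshold $\sigma^2\simeq\kappa N/4$.
\end{abstract}

\maketitle

\section{Introduction}

An atom interferometer converts a field, a force or a frequency into a phase $\theta$. The error in estimating $\theta$ is limited by the inverse square root of the quantum Fisher information (QFI) of the input state \cite{BC}. For $N$ unentangled atoms the QFI grows at most linearly with $N$, which defines the standard quantum limit (SQL). Entanglement allows quadratic growth, known as Heisenberg scaling \cite{PS,RMP}. Since the state of a large sample is never known in full, it is important to find simple properties which guarantee a large QFI.

Spinor Bose-Einstein condensates \cite{SKU} offer such a property. Kajtoch, Paw\l{}owski and Witkowska \cite{KPW} showed that thermal states of a spin-1 condensate with fixed, macroscopic magnetization have Heisenberg scaling. For Gaussian fluctuations of magnetization of width $\sigma$ they found a decay as $\sigma^{-2}$, by an expansion in the high-field limit and numerically with interactions. This led them to the condition $\sigma^2<N$ for beating the SQL. They also conjectured that the SQL can be beaten whenever a conservation law and experimental control confine the state to a small subspace. Two-mode interferometers, higher spins and readout schemes were studied afterwards \cite{NKW,NKDW}.

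Fr\'erot and Roscilde \cite{FR} gave a general form of the mechanism at $\sigma=0$: if a state lies in one symmetry sector and the generator leads out of it, the QFI equals four times the variance of the generator. This identity does not cover fluctuations between sectors. For two-level atoms close to Dicke states, such fluctuations are treated by the Dicke squeezing parameter \cite{ZD} and by bounds based on quadratic observables \cite{FSG,ALPKT}. Tight bounds from given expectation values can be computed numerically, one instance at a time \cite{AKGT,MR}. Heisenberg scaling is also known to be typical of random bosonic states \cite{Osz}. To our knowledge, neither the optimal dependence on $\sigma$ in a multimode system nor the conjecture of Ref.~\cite{KPW} has been settled.

In this work we minimize the QFI over \emph{all} states with given fluctuations, so no assumption on temperature, interactions or the shape of the distribution is needed. We solve the spin-1 problem at $\sigma=0$ (Result 1). We then prove an explicit $\sigma^{-2}$ bound for any additive quantity (Result 2). Our main result (Result 3) gives the exact asymptotics of the minimum for any few-body quantity. It establishes the conjecture for such quantities in bosonic systems with finitely many modes, and it identifies the exceptional values at which the conjecture fails.

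\section{The system and the model}

We consider $N$ bosons in $d\ge2$ modes, with annihilation operators $\hat a_l$ and number operators $\hat N_l$. The main example is a spin-1 condensate in a single spatial mode, for which $d=3$ and
\begin{equation}\label{eq:ham}
\hat{\mathcal H}=\pm\frac{\hat J^2}{2N}-q\hat N_0
\end{equation}
in units of the spin interaction energy. Here $q$ is the quadratic Zeeman shift, and the magnetization $\hat J_z=\hat N_{+1}-\hat N_{-1}$ is conserved. The states of Ref.~\cite{KPW} are mixtures of Gibbs states of \eqref{eq:ham} taken in sectors of fixed magnetization.

Our only assumption on the state $\hat\rho$ is that an observable $\hat Q$ stays close to a value $\mu$,
\begin{equation}\label{eq:constraint}
\av{(\hat Q-\mu)^2}\le\sigma^2 .
\end{equation}
In particular, $\mu$ and $\sigma^2$ may be the mean and the variance of $\hat Q$. Conservation of $\hat Q$ is what preserves \eqref{eq:constraint} during the evolution, and it plays no other role.

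We call $\hat Q$ \emph{additive} if $\hat Q=\sum_l s_l\hat N_l$ with real $s_l$. The magnetization of atoms of any spin is additive.

To describe more general quantities, we define a \emph{mean-field operator} as a polynomial, with fixed coefficients, in $1/N$ and the operators $\hat a_i^\dagger\hat a_j/N$. Its \emph{symbol} is the function of a unit vector $z\in\mathbb C^d$ obtained by the substitutions $1/N\to0$ and $\hat a_i^\dagger\hat a_j/N\to z_i^*z_j$. We call $\hat Q$ a \emph{few-body quantity} if $\hat Q/N$ is a Hermitian mean-field operator, and we denote its symbol by $h(z)$. Additive quantities and the energy \eqref{eq:ham} are of this type. No mean-field approximation is made for the state.

\section{Interferometry}

A linear interferometer applies $e^{-i\theta\hat\Lambda_{\mathbf n}}$ to the input state, where
\[
\hat\Lambda_{\mathbf n}=\sum_{i,j}(\lambda_{\mathbf n})_{ij}\hat a_i^\dagger\hat a_j,\qquad
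\lambda_{\mathbf n}=\sum_{a=1}^{d^2-1}n_a\lambda_a .
\]
The $\lambda_a$ are traceless Hermitian matrices with ${\rm Tr}\,\lambda_a\lambda_b=2\delta_{ab}$, and $\hat\Lambda_a$ denotes the corresponding operators. For $\hat\rho=\sum_kp_k\ket k\langle k|$ the QFI has two standard expressions \cite{BC,RMP,FSG},
\begin{align}
F_Q[\hat\rho,\hat\Lambda]&=2\sum_{k,l}\frac{(p_k-p_l)^2}{p_k+p_l}|\langle k|\hat\Lambda\ket l|^2\label{eq:qfi}\\
&=\sup_{\hat O=\hat O^\dagger}\frac{\av{i[\hat\Lambda,\hat O]}^2}{\av{\hat O^2}},\label{eq:var}
\end{align}
where terms with zero denominator are omitted. The QFI is convex in $\hat\rho$ and is a quadratic form in $\mathbf n$.

As in Ref.~\cite{KPW}, the figure of merit is
\[
F[\hat\rho]=\max_{|\mathbf n|=1}F_Q[\hat\rho,\hat\Lambda_{\mathbf n}].
\]
In this normalization the SQL is $F=4N$ and the Heisenberg limit is $F=4N^2$. We study
\[
\Fmin(\mu,\sigma)=\inf\{F[\hat\rho]:\ \hat\rho\ \text{obeys \eqref{eq:constraint}}\},
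\]
which is taken to be infinite if no such state exists.

\section{Quantum Fisher information}

For additive $\hat Q$ the problem reduces to one about probability distributions. Consider the two-mode generators $\hat X_{ij}=\hat a_i^\dagger\hat a_j+\hat a_j^\dagger\hat a_i$ and $\hat Y_{ij}=i(\hat a_i^\dagger\hat a_j-\hat a_j^\dagger\hat a_i)$, and put
\[
F_{ij}=\tfrac12\big(F_Q[\hat\rho,\hat X_{ij}]+F_Q[\hat\rho,\hat Y_{ij}]\big)\le F[\hat\rho].
\]
A phase shift $\exp(i\sum_l\varphi_l\hat N_l)$ rotates $\hat X_{ij}$ and $\hat Y_{ij}$ into each other, so it leaves $F_{ij}$ unchanged. Averaging over all phase shifts replaces $\hat\rho$ by its diagonal part $p(n)$ in the Fock basis. This preserves \eqref{eq:constraint} and, by convexity, cannot increase $F_{ij}$. It is therefore enough to bound $F_{ij}$ for diagonal states.

For such states Eq.~\eqref{eq:qfi} gives
\begin{equation}\label{eq:diag}
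F_{ij}=4\sum_k(k_i+1)(k_j+1)\frac{[p(k+e_i)-p(k+e_j)]^2}{p(k+e_i)+p(k+e_j)} .
\end{equation}
Here $k$ runs over occupation vectors of $N-1$ atoms, and $e_i$ adds one atom to mode $i$. Moreover, $F=\max_{i\ne j}F_{ij}$ for a diagonal state. Indeed, diagonal generators commute with it, different pairs of modes connect different pairs of Fock states, and the cross term of $\hat X_{ij}$ and $\hat Y_{ij}$ vanishes.

\subsection{Zero variance of magnetization, $\sigma=0$}

We start with spin-1 atoms and $\hat Q=\hat J_z$. By symmetry we take the magnetization $M$ to be non-negative.

\medskip\noindent\textbf{Result 1.} \emph{Every state of $N$ spin-1 bosons with magnetization $0\le M<N$ satisfies}
\begin{equation}\label{eq:res1}
F\ge4N+\frac{4(N-M)[2M(N+M)-1]}{N+5M+3}.
\end{equation}
\emph{When $N-M$ is even, the right-hand side is the exact minimum.}
\medskip

Every transfer of an atom between two modes changes the magnetization. Hence at most one probability in each term of \eqref{eq:diag} is non-zero, and
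\[
F_{ij}=4\av{2\hat N_i\hat N_j+\hat N_i+\hat N_j}.
\]
This is a case of the identity of Ref.~\cite{FR}. The Fock states of the sector are $\ket{M+r,N-M-2r,r}$ with $0\le r\le r_*=(N-M)/2$. Thus $F_{+1,-1}=4\av{A_r}$ and $F_{+1,0}=4\av{B_r}$, where
\begin{align*}
A_r&=2r(M+r)+M+2r,\\
B_r&=2(M+r)(N-M-2r)+N-r .
\end{align*}
Set $t=(4M+1)/(N+5M+3)$. Since
\begin{align*}
A_{r_*}-A_0&=\tfrac12(N-M)(N+M+2),\\
B_0-B_{r_*}&=\tfrac12(N-M)(4M+1),
\end{align*}
the polynomial $tA_r+(1-t)B_r$ takes equal values at $r=0$ and $r=r_*$. Its $r^2$ coefficient is $6t-4\le0$, so it is concave. Consequently $F\ge4[tA_0+(1-t)B_0]$, which is \eqref{eq:res1}.

For even $N-M$ both end points are Fock states. Because $A_0\le B_0$ and $A_{r_*}\ge B_{r_*}$, some mixture of the two has $\av{A_r}=\av{B_r}$. It also has $F_{0,-1}\le F_{+1,0}$, as $N_{-1}\le N_{+1}$. This mixture attains \eqref{eq:res1}.

Result 1 shows that every state with $0<M<N$ beats the SQL, even if $M$ is not macroscopic. For $M=mN$ the leading term is $8m(1-m^2)N^2/(1+5m)$. This exceeds the bound $2m(1-m)N^2$ implied by the estimate in Ref.~\cite{KPW} by a factor between $4/3$ and $4$.

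\subsection{Non-zero variance of magnetization, $\sigma\ne0$}

Let $\hat Q$ be any additive quantity. Suppose that $m=\mu/N$ lies between the extreme values of $s_l$ and differs from all of them. In this subsection $i$ runs over the $d_+$ modes with $s_i>m$, and $j$ over the $d_-$ modes with $s_j<m$. We write
\begin{align*}
\alpha_i&=s_i-m,&\gamma_j&=m-s_j,\\
\delta&=\min_l|s_l-m|,&\Delta&=\max_l|s_l-m|,
\end{align*}
and
\begin{equation}\label{eq:kappaadd}
\kappa_{\rm add}=2\Big(\sum_i\frac1{\alpha_i}\Big)^{-1}\Big(\sum_j\frac1{\gamma_j}\Big)^{-1}.
\end{equation}

\medskip\noindent\textbf{Result 2.} \emph{For every $N$ and every state obeying \eqref{eq:constraint},}
\begin{equation}\label{eq:res2}
F\ge\max_{i,j}F_{ij}\ge\kappa_{\rm add}\left(\frac{N}{\sigma+\Delta}-\frac{2d}{\delta}\right)^2,
\end{equation}
\emph{provided the expression in brackets is positive.}
\medskip

The gain is thus available in a two-mode interferometer. To prove \eqref{eq:res2}, define for any occupation vector $n$
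\[
R_+=\sum_i\alpha_in_i,\qquad R_-=\sum_j\gamma_jn_j,
\]
together with $y=R_+-R_-$, $T=R_++R_-$ and $f=y/T$. If $n$ contains $N$ atoms, then $y$ is the eigenvalue of $\hat Q-\mu$ and $T\ge\delta N>\Delta$.

Abbreviate $g=(k_i+1)(k_j+1)$ and set
\begin{align*}
\mathcal A&=\sum_{k,i,j}g\,f(k)\,[p(k+e_j)-p(k+e_i)],\\
\mathcal B&=\sum_{k,i,j}\alpha_i\gamma_j\,g\,f(k)^2\,[p(k+e_j)+p(k+e_i)].
\end{align*}
Equation \eqref{eq:diag} and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:cs}
\mathcal A^2\le\mathcal B\sum_{i,j}\frac{F_{ij}}{4\alpha_i\gamma_j}\le\frac{\mathcal B}{2\kappa_{\rm add}}\max_{i,j}F_{ij}.
\end{equation}

We first bound $\mathcal A$ from below. With $x_+=\sum_in_i$ and $x_-=\sum_jn_j$, the coefficient of $p(n)$ in $\mathcal A$ is
\[
(x_++d_+)\sum_jn_jf(n-e_j)-(x_-+d_-)\sum_in_if(n-e_i).
\]
Direct subtraction gives
\begin{align*}
f(n-e_j)-f(n)&=\frac{2\gamma_jR_+}{T(T-\gamma_j)}\ge\frac{2\gamma_jR_+}{T^2},\\
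f(n)-f(n-e_i)&=\frac{2\alpha_iR_-}{T(T-\alpha_i)}\ge\frac{2\alpha_iR_-}{T^2}.
\end{align*}
Since $4R_+R_-/T^2=1-f^2$ and $|f|\le1$, the coefficient is at least
\[
(d_+x_--d_-x_+)f+\frac N2(1-f^2)\ge\frac N2-\Big(d-\frac12\Big)N|f| .
\]
Using $N|f|\le|y|/\delta$ and $\av{|y|}\le\sigma$, we obtain
\begin{equation}\label{eq:A}
\mathcal A\ge\frac N2\left(1-\frac{(2d-1)\sigma}{\delta N}\right).
\end{equation}

The coefficient of $p(n)$ in $\mathcal B$ is
\begin{multline*}
\Big(R_++\sum_i\alpha_i\Big)\sum_j\gamma_jn_jf(n-e_j)^2\\
+\Big(R_-+\sum_j\gamma_j\Big)\sum_i\alpha_in_if(n-e_i)^2 .
\end{multline*}
We have $|f(n-e_l)|\le(|y|+\Delta)/(T-\Delta)$. Each of the products $(R_++\sum_i\alpha_i)R_-$ and $(R_-+\sum_j\gamma_j)R_+$ is at most $[T+(d-1)\Delta]^2/4$. Finally,
\[
\frac{T-\Delta}{T+(d-1)\Delta}\ge1-\frac{d\Delta}{\delta N}.
\]
Together with $\av{(|y|+\Delta)^2}\le(\sigma+\Delta)^2$, these estimates give
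\begin{equation}\label{eq:B}
\mathcal B\le\frac{(\sigma+\Delta)^2}{2}\left(1-\frac{d\Delta}{\delta N}\right)^{-2}.
\end{equation}
The brackets in \eqref{eq:A} and \eqref{eq:B} are positive, and their product is at least $1-2d(\sigma+\Delta)/(\delta N)$. Inserting both bounds into \eqref{eq:cs} proves \eqref{eq:res2}.

For spin 1 and $0<m<1$ we have $\delta=\min(m,1-m)$, $\Delta=1+m$ and
\begin{equation}\label{eq:kappa1}
\kappa_{\rm add}=\frac{2m(1-m^2)}{1+2m}.
\end{equation}
In particular, the QFI of the states of Ref.~\cite{KPW} decays no faster than $\sigma^{-2}$ for $\sigma\ll N$, at every temperature, magnetic field and interaction strength. For example, any state with $N=10^4$, $m=1/2$ and $\sigma=10$ has $F>6.8\times4N$.

\subsection{Arbitrary conserved quantity}

Let $\hat Q$ now be any few-body quantity with symbol $h$. Its response to the interferometers is described by the vector $\mathbf v(z)$ with components
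\[
v_a(z)=\frac{d}{d\theta}\,h(e^{-i\theta\lambda_a}z)\Big|_{\theta=0}.
\]
These are the symbols of $\hat B_a=i[\hat\Lambda_a,\hat Q]/N$. A value $e$ of $h$ is \emph{regular} if $\mathbf v$ does not vanish on the level set $\Sigma_e=\{z:h(z)=e\}$, and \emph{critical} otherwise. Since $SU(d)$ acts transitively on unit vectors, this is the usual notion of a critical value.

Define
\begin{align}
\kappa(e)&=\min_\nu\ \max_{|\mathbf n|=1}\int(\mathbf n\cdot\mathbf v)^2\,d\nu\label{eq:kappa}\\
&=\max_W\ \min_{z\in\Sigma_e}\mathbf v(z)^TW\mathbf v(z).\label{eq:kappadual}
\end{align}
Here $\nu$ runs over probability measures on $\Sigma_e$, and $W$ over real positive semidefinite matrices of unit trace. The matrices $\int\mathbf v\mathbf v^Td\nu$ form the convex hull of a compact set in finite dimension. The two expressions are therefore equal by the minimax theorem, and an optimal $\nu$ can be chosen with finite support. Taking $W$ proportional to the identity shows that $\kappa(e)>0$ for regular $e$.

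\medskip\noindent\textbf{Result 3.} \emph{Fix $d$ and a few-body quantity $\hat Q$. Let $N\to\infty$ with $\mu/N\to e$ and $\sigma/N\to0$.}

\emph{(i) If $e$ is regular, there is $c>0$ such that $\Fmin\ge cN^2/(1+\sigma)^2$ for all large $N$.}

\emph{(ii) If $e$ is regular and $\sigma\to\infty$, then}
\begin{equation}\label{eq:res3}
\Fmin(\mu,\sigma)=[\kappa(e)+o(1)]\,\frac{N^2}{\sigma^2}.
\end{equation}

\emph{(iii) If $e$ is critical, there are product states with $\av{(\hat Q-Ne)^2}=O(1)$ and $F\le4N$.}
\medskip

Part (iii) is shown in Appendix~\ref{apx:mf}, which also lists the properties of mean-field operators used below. The letter $C$ denotes constants independent of $N$ and of the state.

\subsubsection{The lower bound}

Take an optimal $W$ in \eqref{eq:kappadual}. Choose the basis $\lambda_a$ so that $W$ is diagonal, with entries $w_a$. Then $G=\sum_aw_av_a^2\ge\kappa$ on $\Sigma_e$.

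Consider the continuous functions $u_a=v_a/\max(G,\kappa)$. They satisfy $\sum_aw_au_a^2\le1/\kappa$ everywhere and $\sum_aw_au_av_a=1$ on $\Sigma_e$. Fix a small $\eta>0$. By the Stone-Weierstrass theorem we can replace them by symbols $u_a$ of Hermitian mean-field operators $\hat U_a$ such that
\begin{align}
\sum_aw_au_a^2&\le\frac{1+\eta}{\kappa}&&\text{everywhere},\label{eq:u1}\\
\sum_aw_au_av_a&\ge1-\eta&&\text{on }\Sigma_e.\label{eq:u2}
\end{align}
In \eqref{eq:var} we use the observables
\[
\hat O_a=\tfrac12\{\hat Q-\mu,\hat U_a\},
\]
which generalize the quadratic observables used for Dicke states \cite{FSG}.

The signal is
\[
i[\hat\Lambda_a,\hat O_a]=\frac N2\{\hat B_a,\hat U_a\}+\frac12\{\hat Q-\mu,\,i[\hat\Lambda_a,\hat U_a]\}.
\]
The mean of the second term is at most $C\sigma=o(N)$ in modulus. By \eqref{eq:husimi}, the mean of the first is $N\int u_av_a\,d\nu_\rho+O(1)$, where $\nu_\rho$ is the Husimi distribution of $\hat\rho$. This distribution concentrates on $\Sigma_e$, because
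\[
\int(h-e)^2d\nu_\rho\le\Big(\frac\sigma N+\Big|\frac\mu N-e\Big|\Big)^2+\frac CN\to0 .
\]
Therefore \eqref{eq:u2} gives, uniformly over states obeying \eqref{eq:constraint},
\begin{equation}\label{eq:signal}
\sum_aw_a\av{i[\hat\Lambda_a,\hat O_a]}\ge N[1-\eta-o(1)].
\end{equation}

To bound the noise, write $\hat O_a=\hat U_a(\hat Q-\mu)+\frac12[\hat Q,\hat U_a]$. The commutator has bounded norm. By \eqref{eq:u1} and \eqref{eq:husimi}, $\sum_aw_a\hat U_a^2\le(1+\eta)/\kappa+C/N$ as operators. The triangle inequality then gives
\begin{equation}\label{eq:noise}
\Big(\sum_aw_a\av{\hat O_a^2}\Big)^{1/2}\le\sigma\Big(\frac{1+\eta}{\kappa}+\frac CN\Big)^{1/2}+C .
\end{equation}

By \eqref{eq:var} and the Cauchy-Schwarz inequality, the left-hand side of \eqref{eq:signal} is at most $\sqrt F$ times the left-hand side of \eqref{eq:noise}. With $\eta$ fixed this proves (i). If $\sigma\to\infty$, the last constant in \eqref{eq:noise} is negligible, and letting $\eta\to0$ after $N\to\infty$ gives the lower bound in \eqref{eq:res3}.

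\subsubsection{States reaching the bound}

Fix $z\in\Sigma_e$ and write $\mathbf v=\mathbf v(z)$. In Appendix~\ref{apx:loc} we construct unit vectors $\psi$ with
\begin{equation}\label{eq:quasi}
\|(\hat Q-\mu)\psi\|=o(\sigma),\qquad\|(\hat B_a-v_a)\psi\|\to0 .
\end{equation}
We blur $\psi$ by random rotations of size $\tau=\sigma/N$. The QFI of the blurred state is then bounded by a classical Fisher information, as in the classical simulation method \cite{DKG}.

Given $\eta>0$, choose a smooth real function $\chi$ of compact support on $\mathbb R^{d^2-1}$, with $\int\chi^2=1$, such that
\begin{gather}
\int(\mathbf v\cdot\zeta)^2\chi(\zeta)^2d\zeta<1,\label{eq:chi1}\\
4\int(\mathbf n\cdot\nabla\chi)^2d\zeta\le(\mathbf n\cdot\mathbf v)^2+\eta\label{eq:chi2}
\end{gather}
for all unit $\mathbf n$. To obtain it, let $\chi^2$ be a Gaussian with variance slightly below $|\mathbf v|^{-2}$ along $\mathbf v$ and a large variance in the other directions, and cut $\chi$ off smoothly far from the origin. Let $\chi_\tau(\xi)$ be proportional to $\chi(\xi/\tau)$, with $\int\chi_\tau^2=1$, and set
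\[
\hat\rho_z=\int\chi_\tau(\xi)^2\,\ket{\psi_\xi}\langle\psi_\xi|\,d\xi,\qquad\psi_\xi=e^{-i\hat\Lambda_\xi}\psi .
\]

We first check \eqref{eq:constraint}. Taylor's formula gives, in operator norm,
\begin{equation}\label{eq:taylor}
e^{i\hat\Lambda_\xi}\hat Qe^{-i\hat\Lambda_\xi}=\hat Q+N\xi\cdot\hat{\mathbf B}+O(N|\xi|^2).
\end{equation}
For $\xi=\tau\zeta$ with $\zeta$ in the support of $\chi$, the remainder is $O(\sigma^2/N)=o(\sigma)$. Hence \eqref{eq:quasi} yields
\[
\|(\hat Q-\mu)\psi_\xi\|\le\sigma[\,|\mathbf v\cdot\zeta|+o(1)].
\]
By \eqref{eq:chi1}, $\hat\rho_z$ obeys \eqref{eq:constraint} for large $N$.

Next we bound the QFI. Near the identity of $SU(d)$ we have $e^{-i\theta\lambda_{\mathbf n}}e^{-i\lambda_\xi}=e^{-i\lambda_{\xi(\theta)}}$ with $\xi'(0)=\mathbf V(\xi)$. The vector field $\mathbf V$ is smooth, independent of $N$, and satisfies $\mathbf V(0)=\mathbf n$. For Hermitian $\hat O$ put $\phi(\xi)=\langle\psi_\xi|\hat O\ket{\psi_\xi}$. Integration by parts gives
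\begin{align*}
\av{i[\hat\Lambda_{\mathbf n},\hat O]}&=\int\chi_\tau^2\,\mathbf V\cdot\nabla\phi\,d\xi\\
&=-\int(2\mathbf V\cdot\nabla\chi_\tau+\chi_\tau\nabla\cdot\mathbf V)\,\chi_\tau\phi\,d\xi .
\end{align*}
Since $\int\chi_\tau^2\phi^2\le\av{\hat O^2}$, Eqs.~\eqref{eq:var} and \eqref{eq:chi2} imply
\begin{align*}
F_Q[\hat\rho_z,\hat\Lambda_{\mathbf n}]&\le\int(2\mathbf V\cdot\nabla\chi_\tau+\chi_\tau\nabla\cdot\mathbf V)^2d\xi\\
&\le\tau^{-2}[(\mathbf n\cdot\mathbf v)^2+\eta+O(\tau)],
\end{align*}
uniformly in the unit vector $\mathbf n$.

Finally, mix the states $\hat\rho_z$ according to an optimal, finitely supported $\nu$ in \eqref{eq:kappa}. The mixture obeys \eqref{eq:constraint}, and by convexity it has $F\le[\kappa+\eta+o(1)]N^2/\sigma^2$. As $\eta$ is arbitrary, this completes the proof of (ii).

\subsubsection{Magnetization, losses and energy}

For an additive quantity $h=\sum_ls_l|z_l|^2$, and the critical values are the $s_l$. At a regular value $m$, Results 2 and 3 imply $\kappa(m)\ge\kappa_{\rm add}$.

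For the converse, give the pair $(i,j)$ the probability $\kappa_{\rm add}/(2\alpha_i\gamma_j)$. For this pair take
\[
|z_i|^2=\frac{\gamma_j}{\alpha_i+\gamma_j},\qquad|z_j|^2=\frac{\alpha_i}{\alpha_i+\gamma_j},
\]
with a uniformly distributed relative phase. Then $h=m$, and $\mathbf v$ is uniformly distributed on a circle of radius $2\sqrt{\alpha_i\gamma_j}$ in the plane of $\hat X_{ij}$ and $\hat Y_{ij}$. These planes are orthogonal, so all non-zero eigenvalues of $\int\mathbf v\mathbf v^Td\nu$ equal $\kappa_{\rm add}$. Hence $\kappa(m)=\kappa_{\rm add}$, and the constant in Result 2 cannot be improved.

Setting $\sigma^2=xN$ in \eqref{eq:res3} locates the SQL. For large $N$, every admissible state beats it if $x<\kappa/4$, and some admissible state does not if $x>\kappa/4$. For spin 1 the threshold is
\begin{equation}
\sigma^2\simeq\frac{m(1-m^2)}{2(1+2m)}\,N ,
\end{equation}
which equals $3N/32$ at $m=1/2$.

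Result 2 also covers losses before the interferometer. Suppose that $L$ spin-1 atoms are traced out. For a given Fock state, their magnetization is a sum of $L$ values in $[-1,1]$ drawn without replacement, so its variance is at most $L$. The remaining atoms therefore obey \eqref{eq:constraint} with the same $m$, with $N$ replaced by $N-L$ and $\sigma^2$ by $\sigma^2+L$. For fixed $0<m<1$, Heisenberg scaling survives the loss of any fixed number of atoms. For $L=\epsilon N$ and $\sigma^2=o(N)$ one has $F\ge[\kappa+o(1)](1-\epsilon)^2N/\epsilon$.

Lastly, take $\hat Q=\hat{\mathcal H}$. The symbol is a polynomial on a sphere, so it has finitely many critical values by the semialgebraic Sard theorem. At any other energy per atom in the range of $h$, Result 3 gives Heisenberg scaling for every state supported in an energy window of bounded width. This includes microcanonical states, and no control of the magnetization is required.

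\section{Conclusions}

We showed that reduced fluctuations of one few-body quantity guarantee a large QFI of a bosonic system, whatever its state. The least QFI is asymptotically $\kappa N^2/\sigma^2$ for $1\ll\sigma\ll N$, and bounded fluctuations force Heisenberg scaling. The only exceptions are the critical values of the mean-field function, which for spin-1 magnetization are $m=0,\pm1$. Bose statistics is essential, since distinguishable atoms can have a sharp magnetization in a product state.

Our upper bounds describe the least useful state, and a particular thermal state may do better. For bounded non-zero $\sigma$ we obtained the order of the minimum but not its exact prefactor. We did not consider detection noise or the implementation of the observables $\hat O_a$.

\appendix

\section{\label{apx:mf}Mean-field operators}

The following facts belong to the standard coherent-state calculus \cite{Lieb}. Constants depend only on $d$, on the degrees of the polynomials and on a bound for their coefficients.

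The operators $\hat E_{ij}=\hat a_i^\dagger\hat a_j/N$ have norm at most $1$ and satisfy
\[
N[\hat E_{ij},\hat E_{kl}]=\delta_{jk}\hat E_{il}-\delta_{il}\hat E_{kj}.
\]
Hence mean-field operators have bounded norm, and their commutators with $\hat\Lambda_a$ or $\hat Q$ are again mean-field operators. The symbol of a product is the product of the symbols. The symbol of $i[\hat\Lambda_a,\hat P]$ is the derivative of the symbol of $\hat P$ along $e^{-i\theta\lambda_a}z$.

Let $\ket{z^N}$ be the state with all atoms in the mode $z$, let $dz$ be the uniform probability measure, and put $D_N=\binom{N+d-1}{N}$. Schur's lemma gives $D_N\int\ket{z^N}\langle z^N|dz=1$. Thus $d\nu_\rho=D_N\langle z^N|\hat\rho\ket{z^N}dz$ is a probability measure. Inserting the resolution of the identity for $N+r$ atoms gives
\begin{multline*}
\av{\hat a_{i_1}\cdots\hat a_{i_r}\hat a^\dagger_{j_1}\cdots\hat a^\dagger_{j_r}}\\
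=\frac{(N+d+r-1)!}{(N+d-1)!}\int z_{i_1}\cdots z_{i_r}z^*_{j_1}\cdots z^*_{j_r}\,d\nu_\rho .
\end{multline*}
Reordering a mean-field operator $\hat P$ into this form costs $O(1/N)$. If $P(z)$ is its symbol, then for all states
\begin{equation}\label{eq:husimi}
\Big|\av{\hat P}-\int P\,d\nu_\rho\Big|\le\frac CN .
\end{equation}

Let $\hat D_z=1-\hat N_z/N$ be the fraction of atoms outside the mode $z$. Its symbol at $z'$ is $1-|z^\dagger z'|^2$. Symbols are smooth and independent of the overall phase, so $|P(z')-P(z)|^2\le C(1-|z^\dagger z'|^2)$. Equation \eqref{eq:husimi} then gives, for every unit vector $\psi$,
\begin{equation}\label{eq:local}
\|(\hat P-P(z))\psi\|^2\le C\big(\av{\hat D_z}_\psi+1/N\big).
\end{equation}

To prove Result 3(iii), let $z$ be a critical point with $h(z)=e$, and use it as the first mode. Apply the normally ordered form of $\hat Q/N$ to $\ket{z^N}$. The terms which leave all atoms in the first mode give $[e+O(1/N)]\ket{z^N}$. Those which move one atom to mode $j$ have total amplitude $N^{-1/2}\partial h/\partial z_j^*+O(N^{-3/2})$, and the derivative vanishes at a critical point. Those which move two or more atoms have norm $O(1/N)$. Hence $\|(\hat Q-Ne)\ket{z^N}\|=O(1)$, while $F\le4N$ because the state is a product.

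\section{\label{apx:loc}Localized states with small fluctuations}

We construct the vectors in \eqref{eq:quasi} by alternating weak measurements of $\hat Q$ with corrective rotations, in the spirit of squeezing by feedback \cite{TMW}.

Since $\mathbf v(z)\ne0$, there are points $z_N\to z$ with $h(z_N)=\mu/N$. Put $\hat D=\hat D_{z_N}$ and $\mathbf n=\mathbf v(z_N)/|\mathbf v(z_N)|^2$. This vector is bounded, and $\mathbf n\cdot\mathbf v(z_N)=1$. Call a unit vector $\psi$ \emph{$S$-good} if
\[
\|(\hat Q-\mu)\psi\|\le S,\qquad\av{\hat D}_\psi\le1/S .
\]
By \eqref{eq:local}, the product state in the mode $z_N$ is $S_*$-good with $S_*=C\sqrt N$. We show that there is a constant $K\ge2$ such that, for $K^4\le S\le S_*$, an $S$-good vector can be turned into an $(S/K)$-good one.

Let $\psi$ be $S$-good, and define
\[
\hat\Pi_y=(2\pi S)^{-1/4}e^{-(\hat Q-y)^2/4S},\qquad\int\hat\Pi_y^2\,dy=1 .
\]
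Draw $y$ with density $\|\hat\Pi_y\psi\|^2$, and let $\varphi_y$ be the normalized vector $\hat\Pi_y\psi$. The mean of $(y-\mu)^2$ is at most $S^2+S$, and the mean of $\|(\hat Q-y)\varphi_y\|^2$ equals $S$.

To control the depletion, note that in the eigenbasis of $\hat Q$ the operator $\int\hat\Pi_y\hat D\hat\Pi_y\,dy$ is seen to be the average of $e^{it\hat Q}\hat De^{-it\hat Q}$ over a centered Gaussian $t$ of variance $1/(4S)$. The term linear in $t$ averages to zero and $\|[\hat Q,[\hat Q,\hat D]]\|\le C$. The mean of $\av{\hat D}_{\varphi_y}$ is therefore at most $C/S$.

By Markov's inequality, each of these three quantities exceeds four times its bound with probability at most $1/4$. Hence there is an outcome $y$ with
\[
|y-\mu|\le3S,\quad\|(\hat Q-y)\varphi_y\|\le2\sqrt S,\quad\av{\hat D}_{\varphi_y}\le C/S .
\]

Now set $\theta=(\mu-y)/N$ and $\psi'=e^{-i\theta\hat\Lambda_{\mathbf n}}\varphi_y$. By \eqref{eq:taylor},
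\begin{multline*}
e^{i\theta\hat\Lambda_{\mathbf n}}(\hat Q-\mu)e^{-i\theta\hat\Lambda_{\mathbf n}}\\
=(\hat Q-y)+(\mu-y)(\mathbf n\cdot\hat{\mathbf B}-1)+O(S^2/N).
\end{multline*}
Equation \eqref{eq:local} gives $\|(\mathbf n\cdot\hat{\mathbf B}-1)\varphi_y\|\le C/\sqrt S$, and $S^2/N\le C$. The rotation changes $\av{\hat D}$ by at most $C|\theta|\le CS/N\le C/S$. For a suitable constant $K\ge2$ we conclude that
\[
\|(\hat Q-\mu)\psi'\|\le K\sqrt S,\qquad\av{\hat D}_{\psi'}\le K/S .
\]
Thus $\psi'$ is $(S/K)$-good whenever $S\ge K^4$.

Start from $S_*$ and repeat this step until $S\le\sqrt\sigma$, making no step if this holds already. As $\sigma\to\infty$, the condition $S\ge K^4$ is met at every step for large $N$. The final value of $S$ is at least $\min(S_*,\sqrt\sigma/K)$, so $S\to\infty$ and $S=o(\sigma)$. The final vector satisfies the first condition in \eqref{eq:quasi}. The second follows from \eqref{eq:local} and $\mathbf v(z_N)\to\mathbf v(z)$.

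\end{document}
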